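\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{THEOREM}
\newtheorem{corollary}{Corollary}
\renewcommand\epsilon\varepsilon
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand\hv{\widehat{v}}
\newcommand\cN{\mathcal{N}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cE{\mathcal{E}}
\newcommand\one{\mathbf{1}}
\newcommand\wt{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ran}{ran}

\begin{document}
\title[Optimal Bounds for the Bogoliubov Spectrum]{Optimal Error Bounds for the Bogoliubov Spectrum of the Mean-Field Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We compare the ordered excitation energies of $N$ bosons on a torus in the mean-field regime with those of Bogoliubov's theory, throughout the spectrum. In three or more dimensions the error at energy $\xi$ is $O(1+\xi/N)$. We identify the leading correction and show that, for generic interactions, the error tends to zero as long as $\xi\ll N$. The known range was $\xi\ll N^{1/3}$. Analogous results hold in one and two dimensions. Together with Seiringer's bound at low energy, the estimates are optimal up to the condensation threshold.
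\end{abstract}

\maketitle

\section{Introduction and Main Results}

According to Bogoliubov \cite{bogol}, the excitation energies of a weakly interacting Bose gas are sums of energies of independent quasi-particles. Seiringer \cite{Sei} proved this for $N$ bosons on a torus in the mean-field regime, with an error $O(\xi^{3/2}N^{-1/2})$ at excitation energy $\xi$. His theorem has been extended to trapped systems and more general Hamiltonians \cite{GS,LNSS}, to large volumes \cite{DN}, to collective excitations \cite{NS}, and to the Gross--Pitaevskii regime \cite{BBCS}. For a fixed level, Bo{\ss}mann, Petrat and Seiringer \cite{BPS} obtained an expansion to all orders in $1/N$, with constants that depend on the level. As far as we know, the bound of \cite{Sei} is still the best one that is uniform in the energy. It is small only if $\xi\ll N^{1/3}$.

Here we determine the optimal uniform bound. Let $d\geq1$ and $N\geq 2$, and let $v$ be a bounded, even, real function on the unit torus $\T^d$ whose Fourier coefficients $\hv(p)$, $p\in(2\pi\Z)^d$, are non-negative. Then $\sum_p\hv(p)<\infty$. On $L^2_{\rm sym}(\T^{dN})$ consider
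$$
H_N=-\sum_{i=1}^N\Delta_i+\frac1{N-1}\sum_{i<j}v(x_i-x_j)\,,
$$
with ground state energy $E_0(N)$. Let $0=\lambda_0\leq\lambda_1\leq\dots$ be the eigenvalues of $H_N-E_0(N)$. Let $0=\xi_0\leq\xi_1\leq\dots$ be the numbers
$$
\sum_{p\neq0}e_p\,n_p\,,\qquad e_p=\sqrt{|p|^4+2|p|^2\hv(p)}\,,\quad n_p\in\{0,1,2,\dots\}\,,\quad\sum_{p\neq0}n_p\leq N\,.
$$
Both sequences are counted with multiplicity. The constraint on $\sum n_p$ has no effect below the energy $4\pi^2N$. In this notation, \cite[Theorem 1]{Sei} (see also \cite[Theorem 1.1]{DN}) states that for large $N$ and $\xi_j\leq cN$
\begin{equation}\label{sei}
|\lambda_j-\xi_j|\leq C\xi_j^{3/2}N^{-1/2}\,,\qquad E_0(N)=\tfrac N2\hv(0)+E^{\rm Bog}+O(N^{-1/2})\,,
\end{equation}
where $E^{\rm Bog}=\frac12\sum_{p\neq0}(e_p-|p|^2-\hv(p))$. (The additional assumption $v\geq0$ made there can be met by adding a constant to $v$.) Define
$$
\Xi(\xi)=\xi^{4/3}\ \ (d=1)\,,\qquad\Xi(\xi)=\xi\ln(2+\xi)\ \ (d=2)\,,\qquad\Xi(\xi)=\xi\ \ (d\geq3)\,.
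$$

\begin{Theorem}\label{thm1}
There is a constant $C$, depending only on $d$ and $v$, such that for all $N\geq2$ and all $j\geq0$
$$
|\lambda_j-\xi_j|\leq C\left(1+\frac{\Xi(\xi_j)}N\right).
$$
\end{Theorem}

In combination with (\ref{sei}) this gives
\begin{equation}\label{comb}
|\lambda_j-\xi_j|\leq C\left(\min\big\{1,\xi_j^{3/2}N^{-1/2}\big\}+\frac{\Xi(\xi_j)}N\right).
\end{equation}
For instance, if $d=3$ and $\xi_j\sim N$, the error is reduced from $O(N)$ to $O(1)$.

To describe the leading correction, we associate with an energy $\xi>0$ the temperature $\theta$ and the number $\nu$ of excited particles of the ideal gas,
\begin{equation}\label{deftheta}
\xi=\sum_{p\neq0}\frac{|p|^2}{e^{|p|^2/\theta}-1}\,,\qquad\nu=\sum_{p\neq0}\frac1{e^{|p|^2/\theta}-1}\,.
\end{equation}
For $\xi\geq1$ we have $\xi\asymp\theta^{1+d/2}$ and $\theta\nu\asymp\Xi(\xi)$, where $\asymp$ denotes bounds in both directions up to constants. The condensation threshold is the energy at which $\nu=N$. It is of order $N^{1+2/d}$ if $d\geq3$.

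We call $v$ \emph{arithmetic} if all $e_p$ lie in $\gamma\Z$ for some $\gamma>0$. Such a $v$ is a trigonometric polynomial. Indeed, $e_p-|p|^2\to0$, so taking second differences gives $8\pi^2\in\gamma\Z$. Thus $2(e_p-|p|^2)\in\gamma\Z$, and this vanishes for large $p$.

\begin{Theorem}\label{thm2}
Fix $\eta>0$ and let $\alpha=\max\{2,(d+1)/2\}$. For $j\geq1$ define $\theta$ and $\nu$ by (\ref{deftheta}) with $\xi=\xi_j$, and assume that $s:=1-\nu/N\geq\eta$. Then
\begin{equation}\label{main}
\lambda_j=\xi_j-\omega+O\left(1+\frac{\theta^\alpha}N\right),\qquad\omega=\frac\theta2\sum_{p\neq0}\ln\frac{|p|^2+2\hv(p)}{|p|^2+2s\hv(p)}\,.
\end{equation}
If $v$ is not arithmetic, then $\lambda_j-\xi_j+\omega\to0$ as $N\to\infty$ along every sequence $j=j(N)$ with $\theta^\alpha/N\to0$.
\end{Theorem}

If $v$ is not constant, then $\omega\asymp\Xi(\xi_j)/N$, and for $d\geq2$ we have $\theta^\alpha=o(\Xi(\xi_j))$ as $\theta\to\infty$. Evaluating the sums (\ref{deftheta}) to leading order, we obtain the following.

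\begin{corollary}
Let $v$ be non-arithmetic and $N\to\infty$. Then $\lambda_j-\xi_j\to0$ whenever $\Xi(\xi_j)/N\to0$. If $d\geq3$ and $\xi_j=O(N)$, then
$$
\lambda_j=\xi_j\left(1-\frac\Gamma N\right)+o(1)\,,\qquad\Gamma=\frac{2\,\zeta(d/2)}{d\,\zeta(1+d/2)}\sum_{p\neq0}\frac{\hv(p)}{|p|^2+2\hv(p)}\,.
$$
\end{corollary}

Theorem~\ref{thm2} shows that the last term in (\ref{comb}) is optimal for $d\geq2$. The next result does the same for the first term, and for the last term when $d=1$.

\begin{Theorem}\label{thm3}
{\rm (a)} Let $d\geq1$ and $v(x)=12\pi^2(1+\cos2\pi x^1)$. There are $c,C>0$ such that, whenever $C\leq\xi\leq N$, some $j$ satisfies $c\xi\leq\xi_j\leq C\xi$ and
$$
|\lambda_j-\xi_j|\geq c\min\{1,\xi^{3/2}N^{-1/2}\}\,.
$$
{\rm (b)} Let $d=1$ and $v(x)=\varrho(1+\cos2\pi x)$, with $\varrho>0$ small enough. If $N\to\infty$ and $N^{3/4}\ll\xi\ll N^{3/2}$, then eventually some $j$ satisfies $\xi/2\leq\xi_j\leq2\xi$ and $\xi_j-\lambda_j\geq c\,\xi^{4/3}/N$.
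\end{Theorem}

The shift $\omega$ arises from multiplying $\hv$ by the condensate fraction $s$, as proposed by Lee and Yang \cite{LY} for gases at positive temperature. The closest rigorous work is that of Deuchert, Nam and Napi\'orkowski \cite{DNN}. They justify the Lee--Yang theory for the grand canonical Gibbs state and free energy when $d=3$ and $\theta\sim N^{2/3}$. In the condensed part of that regime, (\ref{main}) locates each eigenvalue of $H_N$ to within $O(N^{1/3})$, while $\omega\asymp N^{2/3}$.

Our results concern the ordered eigenvalues. We make no claim about individual eigenfunctions or sectors of fixed momentum, and the collective excitations of \cite{Sei,NS} at energies of order $N$ are too few to affect the ordering at our precision. We also do not claim that Theorem~\ref{thm1} is optimal beyond the condensation threshold.

The proof compares counting functions. The terms neglected in Bogoliubov's theory are not small compared with the errors we aim at, and the largest of them has to be averaged out. To this end we decouple a thin set of modes with $|p|^2\asymp\theta$. These act as a heat bath and turn the counting function into the trace of a smooth function, to which second order perturbation theory applies. We use the excitation Fock space of \cite{LNSS}, the classical local limit and smoothing arguments of probability theory \cite{Fel}, and the identity behind Klein's inequality.

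\section{Preliminaries}

Constants $c,C>0$ depend only on $d$, $v$ and $\eta$, unless indicated otherwise. For a self-adjoint operator $G$, let $\mu_0(G)\leq\mu_1(G)\leq\dots$ be its eigenvalues and $\cN(G,E)$ the number of those that are $\leq E$. The Hilbert--Schmidt norm is $\|\cdot\|_2$.

Let $T=-\sum_i\Delta_i$ and $\rho_k=\sum_ie^{ikx_i}$. Up to an additive constant, $H_N$ equals
$$
K_N=T+V_N\,,\qquad V_N=\frac1{2(N-1)}\sum_{k\neq0}\hv(k)|\rho_k|^2\geq0\,.
$$
The constant is $\frac N2\hv(0)-\frac N{2(N-1)}\sum_{k\neq0}\hv(k)$. Hence, by (\ref{sei}),
\begin{equation}\label{gs}
\lambda_j=\mu_j(K_N)-\cE+O(N^{-1/2})\,,\qquad\cE=\frac12\sum_{p\neq0}(e_p-|p|^2)\,.
\end{equation}

We begin with a rough bound that is valid at all energies. Let $\Omega(E)$ be the set of occupation numbers $n=(n_p)_{p\in(2\pi\Z)^d}$ with $\sum n_p=N$ and $\sum|p|^2n_p\leq E$. For a constant $K$ let
$$
\vartheta(E)=K\big(1+E/N+E^{2/(d+2)}\big)\,.
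$$

\begin{Lemma}\label{lem:grow}
If $K$ is large enough, then $|\Omega(E+\vartheta(E))|\geq2|\Omega(E)|$ for all $E\geq0$.
\end{Lemma}

\begin{proof}
The number $D(n)$ of occupied modes of $n\in\Omega(E)$ is at most $D_*=C(1+E)^{d/(d+2)}$. We count in two ways certain moves of one particle that lead from $\Omega(E)$ into $\Omega(E+\vartheta)$.

Suppose first that $D(n)\leq3N/4$ for at least half of the $n\in\Omega(E)$. For these $n$, move a particle from an occupied mode $p$ to an empty mode $q$ with $|q|^2\leq\vartheta$, and give this move the weight $n_p-1$. The total weight leaving $n$ is at least $\frac N4(c\vartheta^{d/2}-D_*)$. The weight arriving at any $n'$ is at most $N(D_*+1)$, since $q$ is occupied in $n'$ and $n_p-1=n_p'$. The claim follows for large $K$.

Otherwise, $D(n)>3N/4$ for at least half of the $n$. Each of these has at least $N/4$ occupied modes $p$ with $|p|^2\leq2E/N$. Move a particle from such a $p$ to $q=16p+2\pi m$, with $m\in\{0,\dots,15\}^d$. This costs at most $C(1+E/N)\leq\vartheta$. At least $4N$ moves leave $n$. At most $N$ moves arrive at any $n'$, because $q$ determines $p$. The claim follows again.
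\end{proof}

\begin{Lemma}\label{lem:rough}
Let $t_j$ be the eigenvalues of $T$ on $L^2_{\rm sym}(\T^{dN})$. Both $\mu_j(K_N)$ and $\xi_j$ lie in $[t_j,t_j+C\vartheta(t_j)]$. In particular,
\begin{equation}\label{rough}
|\lambda_j-\xi_j|\leq C\big(1+\xi_j/N+\xi_j^{2/(d+2)}\big)\,.
\end{equation}
\end{Lemma}

\begin{proof}
The lower bounds are clear. By Lemma~\ref{lem:grow} and the monotonicity of $\vartheta$, we have $\sum_{m\geq1}|\Omega(E-m)|\leq C\vartheta(E)|\Omega(E)|$.

Let $q\neq0$ and $p\neq q$. Moving $m$ particles from $q$ to $0$ is injective, lowers the energy by more than $m$, and does not decrease $n_p$. Therefore
$$
\sum_{n\in\Omega(E)}n_pn_q=\sum_{m\geq1}\ \sum_{n\in\Omega(E),\,n_q\geq m}n_p\leq\sum_{m\geq1}\ \sum_{n\in\Omega(E-m)}n_p\,,
$$
and the same holds without the factors $n_p$. The diagonal matrix elements of $|\rho_k|^2$ are $\sum_pn_p(n_{p+k}+1)$. Using $\sum_pn_p=N$, we see that the trace of $V_N$ over $\ran\one(T\leq E)$ is at most $C\vartheta(E)|\Omega(E)|$. The same is true of $\sum_{p\neq0}(e_p-|p|^2)n_p$, since $0\leq e_p-|p|^2\leq\hv(p)$.

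Each of these two non-negative operators is thus at most $2C\vartheta(E)$ on a subspace of $\ran\one(T\leq E)$ of dimension at least $|\Omega(E)|/2$. For $E=t_j+\vartheta(t_j)$ this dimension is at least $j+1$, and the min-max principle applies.
\end{proof}

\section{The Bogoliubov Hamiltonian}

In this section $\theta=1/\beta$ is large, and $\xi$ and $\nu$ are given by (\ref{deftheta}). We set
$$
\tau=\theta^{\alpha/2}\,,\qquad\sigma=\theta^{1+d/4}\,.
$$
Since $\nu\asymp\theta$, $\theta\ln\theta$ or $\theta^{d/2}$ for $d=1$, $d=2$ or $d\geq3$, respectively,
\begin{equation}\label{scales}
\theta\leq\tau\,,\qquad\theta^{1/2}\nu\leq C\tau^2\,,\qquad\theta\nu\leq C\sigma\tau\,,\qquad\tau^2\leq C\theta\nu\,.
\end{equation}

Let $\cF$ be the Fock space of the modes $p\neq0$, with creation and annihilation operators $a_p^\dagger,a_p$. On $\cF$ let $N^>=\sum a_p^\dagger a_p$, $T=\sum|p|^2a_p^\dagger a_p$ and $\phi_k=a_k^\dagger+a_{-k}$. Fix $s_0\in(0,1]$ with $4s_0\hv(p)\leq|p|^2$ for all $p\neq0$. For $-s_0\leq s\leq1$ define
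$$
A_s=T+\frac s2\sum_{k\neq0}\hv(k)\,\phi_k^\dagger\phi_k\,,\qquad e_p(s)=\sqrt{|p|^4+2s|p|^2\hv(p)}\,.
$$
The usual Bogoliubov transformation $a_p=u_pc_p-w_pc_{-p}^\dagger$, with $u_p^2-w_p^2=1$ and $2u_pw_p=s\hv(p)/e_p(s)$, gives
$$
A_s=\sum_{p\neq0}e_p(s)\,c_p^\dagger c_p+\frac12\sum_{p\neq0}(e_p(s)-|p|^2)\,.
$$
Let $Z_s(z)=\Tr e^{-zA_s}$ and $Z=Z_0(\beta)$. Since $0\leq\partial_se_p(s)\leq C\hv(p)$, we have $Z_s(\beta)\asymp Z$. The natural scale for counting functions is
$$
M(E)=Ze^{\beta E}\theta/\sigma\,,\qquad\text{and we write}\quad\Phi_G(E)=\cN(G,E)/M(E)\,.
$$

With $L=\lceil\theta^{1/2}\rceil$, the heat bath will consist of the modes
$$
\cB=\{2\pi(l,0,\dots,0):L\leq|l|\leq4L\}\,.
$$
Accordingly, $\cF=\wt\cF\otimes\cF_\cB$, $A_s=\wt A_s+A_\cB$ and $N^>=\wt N+N_\cB$. We put $Z_\cB=\Tr e^{-\beta A_\cB}$ and $\wt M=M/Z_\cB$.

\begin{Lemma}\label{lem:char}
Let $G$ be $A_s$, $\wt A_s$, or the restriction of $A_s$ to the kernel of $c_p$ for one fixed $p$. For $|t|\leq t_0=1/(4\pi^2)$ and every $m$,
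$$
\big|\Tr e^{-(\beta+it)G}\big|\leq C_m(1+\sigma|t|)^{-m}\Tr e^{-\beta G}\,.
$$
The same holds for $G=A_\cB$, with $\sigma$ replaced by $\sigma_\cB=\theta^{5/4}$.
\end{Lemma}

\begin{proof}
A mode of energy $e$ contributes the factor $(1+\sin^2(te/2)/\sinh^2(\beta e/2))^{-1/2}\leq1$ to the modulus of the ratio of the two traces. If $|p|\leq CL$, this factor is at most $\exp(-c\sin^2(te/2))$. We claim that every segment $I=\{2\pi(l,l'):l_0\leq l\leq l_0+3L\}$, with $l'\in\Z^{d-1}$ fixed, satisfies
\begin{equation}\label{weyl}
\sum_{p\in I}\sin^2(te_p(s)/2)\geq cL\min\{1,\theta^2t^2\}\,.
\end{equation}
The lemma follows by using the segments with $l_0=5L$ and $|l'|\leq L$, or, for $A_\cB$, the one with $l_0=L$ and $l'=0$.

Because $\sin^2(x+y)\geq\frac12\sin^2x-y^2$ and $\sum_p(e_p(s)-|p|^2)^2\leq C$, it suffices to prove (\ref{weyl}) for $s=0$. Let $u=2\pi^2t$, so that $|u|\leq1/2$, and let $x_l=u(l^2+|l'|^2)$. We use Weyl differencing. From $x_{l+a+b}-x_{l+a}-x_{l+b}+x_l=2abu$, summed over $L$ values of $l$, we get
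$$
16\sum_{p\in I}\sin^2(t|p|^2/2)\geq L\sin^2(2abu)\qquad(1\leq a,b\leq L)\,.
$$
For all real $y$,
\begin{equation}\label{sin}
\frac1L\sum_{b=1}^L\sin^2(by)\geq c\min\{1,L^2\sin^2y\}\,.
\end{equation}
(Sum the geometric series if $L|\sin y|\geq2$, and keep only the terms $b\leq L/2$ otherwise.) Thus the average of $\sin^2(2abu)$ over $b$ is at least $c\min\{1,L^2\sin^2(2au)\}$. If $L|u|\leq1/2$, this is at least $c\min\{1,L^4u^2\}$ for $a\geq L/2$. If $L|u|>1/2$, its average over $a$ is at least $c$, again by (\ref{sin}). This proves (\ref{weyl}).
\end{proof}

Fix an even Schwartz function $\kappa\geq0$ with $\int\kappa=1$, positive on $[-1,1]$, whose Fourier transform $\widehat\kappa$ is supported in $[-t_0,t_0]$. Call $G$ \emph{regular} if
\begin{equation}\label{reg}
\Tr e^{-\beta G}\kappa(E-G)\leq CZ/\sigma\qquad\text{for all }E\in\R\,.
\end{equation}
A regular $G$ has at most $C\beta M(E)$ eigenvalues in $[E-1,E]$. Consequently,
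\begin{equation}\label{lip}
\Phi_G\leq C\,,\qquad|\Phi_G(E)-\Phi_G(E')|\leq C\beta(1+|E-E'|)\,,\qquad|\Phi_G-\kappa*\Phi_G|\leq C\beta\,.
\end{equation}
By Lemma~\ref{lem:char} and Fourier inversion, $A_s$ is regular. The other two operators $G$ in the first part of that lemma satisfy (\ref{reg}) with $Z$ replaced by $\Tr e^{-\beta G}$. In particular, $\cN(\wt A_s,E)\leq C\wt M(E)$.

\begin{Lemma}\label{lem:llt}
{\rm (a)} There is a constant $C_0$ such that, for $|E-\xi|\leq2\theta$,
$$
\cN(A_1,E+C_0)-\cN(A_1,E)\geq c\beta M(E)\,.
$$
{\rm (b)} Let $0\leq s\leq1$ and $\omega_*=\theta\ln(Z_s(\beta)/Z_1(\beta))$. Then $\omega_*=\omega+O(1-s)$, with $\omega$ as in (\ref{main}), and
$$
\big|\kappa*(\Phi_{A_s}-\Phi_{A_1-\omega_*})\big|\leq C(1-s)\theta/\sigma\,.
$$
\end{Lemma}

\begin{proof}
(a) In the Gibbs state of $A_1$ the energy has mean $\xi+O(1)$, because $x/(e^x-1)$ has a bounded derivative on $(0,\infty)$. Its variance is $\asymp\sigma^2$. The third derivative of $\ln Z_1(\beta+it)$ is $O(\theta^{3+d/2})=o(\sigma^3)$. Hence the characteristic function, centered and rescaled, converges to a Gaussian, and it is dominated by Lemma~\ref{lem:char}.

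Since $\theta=o(\sigma)$, Fourier inversion gives $\Tr e^{-\beta A_1}\kappa(E-A_1)\geq cZ/\sigma$ for $|E-\xi|\leq3\theta$. By regularity, the eigenvalues at distance at least $C_0/2$ from $E$ contribute at most half of this if $C_0$ is large. This implies (a).

(b) We have $0\leq e_p-e_p(s)\leq(1-s)\hv(p)$ and $\partial_e\,\theta\ln\sinh(\beta e/2)=\theta/e+O(1)$. This gives the first statement, and $0\leq\omega_*\leq C(1-s)\theta$.

Let $z=\beta+it$ and $n=(e^{ze}-1)^{-1}$. For $e\geq1$,
$$
|\partial_e(en)|=|n-zen(1+n)|\leq C\theta(1+\theta|t|)\,.
$$
Therefore $\ln Z_s(z)-\ln Z_1(z)-z\omega_*$, which vanishes at $t=0$, is bounded by $C(1-s)\theta|t|(1+\theta|t|)$. The Fourier transform of $\Phi_G$ is $\sigma(\theta Zz)^{-1}\Tr e^{-zG}$. Using $|e^a-e^b|\leq|a-b|\max\{|e^a|,|e^b|\}$ and Lemma~\ref{lem:char}, we bound the left side in (b) by
$$
C(1-s)\sigma\theta\int|t|(1+\sigma|t|)^{-3}dt\leq C(1-s)\theta/\sigma\,.\qedhere
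$$
\end{proof}

Next we need to know how large polynomials in the $a_p,a_p^\dagger$ are on typical states. Let $f_p=(e^{\beta|p|^2}-1)^{-1}+\hv(p)$ for $p\neq0$, and $f_0=0$. Then
\begin{equation}\label{f}
\sum_pf_p\leq C\nu\,,\qquad\sum_pf_p^2\leq C\tau^2\,,\qquad f_p\leq\frac\theta{|p|^2}+\hv(p)\,.
\end{equation}
In particular $f_p\leq C$ for $|p|\geq\pi L$. We assign \emph{weights} to the following operators:
\begin{itemize}
\item $a_k$ and $a_k^\dagger$ have weight $(1+f_k)^{1/2}\leq C\theta^{1/2}$;
\item $\sum_{p\in I}a_{p+k}^\dagger a_p$, for $k\neq0$ and a set $I$ not containing $0$ or $-k$, has weight $\big(1+\sum_{p\in I}(f_p+f_{p+k}+f_pf_{p+k})\big)^{1/2}\leq C\tau$;
\item $N^>-\nu$ and $\wt N-\nu$ have weight $\tau$, and $N_\cB$ has weight $\theta^{1/2}$;
\item a bounded function $b(N^>)$ has weight $\sup|b|$.
\end{itemize}
A \emph{monomial} is a product of a bounded number of these operators, and its weight is the product of their weights. An operator has \emph{size} $\ell$ if it can be written as $\sum_ix_iQ_i$ with monomials $Q_i$ and $\sum_i|x_i|\,{\rm weight}(Q_i)\leq C\ell$. Sizes add under sums, multiply under products, and are unchanged under taking adjoints. All these operators act on the invariant domain $\mathcal D=\bigcap_mD((N^>)^m)$, which contains the eigenvectors of $A_s$.

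\begin{Lemma}\label{lem:mom}
Let $0\leq s\leq1$ and let $X$ have size $\ell$. Then
$$
\|X\one(A_s\leq E)\|_2^2\leq C\ell^2M(E)\qquad\text{for all }E\in\R\,,
$$
and the expectation of $X$ in the Gibbs state of $A_s$ is $O(\ell)$. If all factors in $X$ act on $\wt\cF$ only, the inequality also holds on $\wt\cF$, with $\wt A_s$ and $\wt M$.
\end{Lemma}

\begin{proof}
By the triangle inequality we may assume that $X$ is a monomial of weight $\ell$. Every factor changes $N^>$ by a fixed amount, so the factors $b(N^>)$ can be moved to the left and then dropped. Let $z=\beta+it$ and $\langle\,\cdot\,\rangle_z=\Tr(e^{-zA_s}\,\cdot\,)/Z_s(z)$. We show that, for some $m$ depending on the length of $X$,
\begin{equation}\label{wick}
|\langle X^\dagger X\rangle_z|\leq C\ell^2(1+\sigma|t|)^m\,.
\end{equation}
The statement on the Gibbs state then follows from the case $t=0$ and Schwarz's inequality. Moreover, Lemma~\ref{lem:char} and Fourier inversion give $\Tr e^{-\beta A_s}\kappa(E-A_s)X^\dagger X\leq C\ell^2Z/\sigma$. Summing over unit intervals below $E$ proves the inequality. The argument on $\wt\cF$ is identical.

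Wick's rule holds for complex $z$ by analytic continuation. With $n_p(z)=(e^{ze_p(s)}-1)^{-1}$, the non-zero contractions are
\begin{gather*}
\langle a_p^\dagger a_p\rangle_z=\langle a_pa_p^\dagger\rangle_z-1=(u_p^2+w_p^2)n_p(z)+w_p^2\,,\\
\langle a_pa_{-p}\rangle_z=\langle a_p^\dagger a_{-p}^\dagger\rangle_z=-u_pw_p(1+2n_p(z))\,.
\end{gather*}
All are bounded by $C(1+f_p)$, and those with a creation operator on the left are bounded by $Cf_p$. View the factors of $X^\dagger X$ as vertices and the contractions as lines. Each pairing splits into paths and cycles. We distribute the bound for each line to its two ends, as two square roots.

On a path, all momenta are fixed by the linear factors at its ends. A quadratic vertex receives $((1+f_p)(1+f_{p+k}))^{1/2}$, which is bounded by a constant times its weight. (For the number operators, $k=0$.) A linear vertex receives exactly its weight.

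On a cycle with at least two vertices there is one free momentum. The line attached to the creation operator of the leftmost vertex is bounded by $Cf$. The two vertices joined by this line therefore receive $(f_p(1+f_{p+k}))^{1/2}$ or $((1+f_p)f_{p+k})^{1/2}$. The $\ell^2$ norms of these expressions are bounded by a constant times the weights. We apply Schwarz's inequality to these two vertices and take the supremum at the others.

A cycle with one vertex vanishes unless $k=0$. We combine it with the constant $-\nu$, if present. Clearly $|\langle N_\cB\rangle_z|\leq C\theta^{1/2}$. Finally,
$$
\sum_p|n_p(z)-n_p(\beta)|\leq|t|\sum_pe_p(s)n_p(\beta)(1+n_p(\beta))\leq C\theta\nu|t|\,,
$$
and $|\langle N^>\rangle_\beta-\nu|\leq C\theta\sum_p\hv(p)$. By (\ref{scales}), $|\langle N^>\rangle_z-\nu|\leq C\tau(1+\sigma|t|)$, and the same holds for $\wt N$. This proves (\ref{wick}).
\end{proof}

\section{The Heat Bath}\label{sec:bath}

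From now on $s=1-\nu/N\geq\eta$ and $A=A_s$. We set
$$
\delta=\theta^{-1/4}+\tau^2/N\,,\qquad\epsilon=\delta/\theta\,,
$$
and assume that $\epsilon\leq\epsilon_0$ for a small constant $\epsilon_0$. Then $\theta$ is large, and
\begin{equation}\label{eps}
\tau N^{-1/2}\leq\delta^{1/2}\leq\theta^{1/8}\delta\,,\qquad\theta/N\leq\epsilon\,,\qquad\theta^{-1/8}\leq\epsilon^{1/10}\,.
\end{equation}

As in \cite{LNSS}, we identify $L^2_{\rm sym}(\T^{dN})$ with the subspace $\{N^>\leq N\}$ of $\cF$ by omitting $n_0$. Then $\rho_k/\sqrt{N-1}$ becomes $\sqrt s\,\phi_k+S_k$, where
\begin{gather*}
S_k=D_k+\frac{r_k}{\sqrt{N-1}}\,,\qquad r_k=\sum_{p\neq0,-k}a_{p+k}^\dagger a_p\,,\\
D_k=a_k^\dagger g+g\,a_{-k}\,,\qquad g=\sqrt{\frac{(N-N^>)_+}{N-1}}-\sqrt s\,.
\end{gather*}
These formulas make sense on all of $\cF$, and define an operator $H=A+W$ with
\begin{equation}\label{W}
W=\frac12\sum_{k\neq0}\hv(k)\left[\sqrt s\,(\phi_k^\dagger S_k+S_k^\dagger\phi_k)+S_k^\dagger S_k\right].
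\end{equation}
We have $H\geq T$ and $H=K_N\oplus H^>$, where $H^>$ acts on $\{N^>>N\}$ and commutes with $N^>$.

Let $B_N$ be an operator with eigenvalues $\xi_j+\cE$. These are the eigenvalues of $A_1$ with $\sum n_p\leq N$. By Lemma~\ref{lem:mom} for $A_0=T$,
$$
\Tr\one(T\leq E)\one(N^>>N)\leq(\eta N)^{-2}\|(N^>-\nu)\one(T\leq E)\|_2^2\leq C\tau^2N^{-2}M(E)\,.
$$
Since $H^>\geq T$ and $e_p\geq|p|^2$, it follows that
\begin{equation}\label{trunc}
|\Phi_H-\Phi_{K_N}|\leq C\epsilon\,,\qquad|\Phi_{A_1}-\Phi_{B_N}|\leq C\epsilon\,.
\end{equation}

Define $\wt\phi_k,\wt r_k,\wt D_k,\wt S_k$ and $\wt W$ by deleting all terms that contain $a_p$ or $a_p^\dagger$ with $p\in\cB$, and by replacing $g$ with
$$
\wt g=\frac{\nu-\wt N}{2\sqrt s\,(N-1)}\,.
$$
Thus $\wt W$ is a polynomial in operators on $\wt\cF$. Let $\wt W_3$ be its cubic part, formed by the terms $\wt\phi_k^\dagger\wt r_k$ and their adjoints.

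\begin{Lemma}\label{lem:size}
The operator $\wt W$ has size $\theta\epsilon^{1/2}$, the operator $\wt W-\wt W_3$ has size $\delta$, and $Y=W-\wt W$ has size $\epsilon^{1/10}\delta$.
\end{Lemma}

\begin{proof}
Since $s\geq\eta$, we have $|\sqrt{(s+y)_+}-\sqrt s-y/(2\sqrt s)|\leq Cy^2$ for all real $y$. Taking $y=(\nu-N^>+s)/(N-1)$ gives
$$
g=\wt g-\frac{N_\cB}{2\sqrt s\,(N-1)}+b(N^>)\left(\frac1N+\frac{(N^>-\nu)^2}{N^2}\right),\qquad|b|\leq C\,.
$$
Hence $g-\wt g$ has size $(\theta^{1/2}+\delta)/N$, while $g$ and $\wt g$ have size $\tau/N$. With or without tildes, $\phi_k$, $D_k$, $r_k$ and $S_k$ have the sizes $\theta^{1/2}$, $\theta^{1/2}\tau/N$, $\tau$ and $\delta^{1/2}$, respectively. The first two claims follow, since $\theta\tau/N\leq\delta$.

The operator $Y$ is a sum, with summable coefficients, of the products $(\phi_k-\wt\phi_k)^\dagger S_k$, $\wt\phi_k^\dagger(S_k-\wt S_k)$, $(S_k-\wt S_k)^\dagger S_k$ and $\wt S_k^\dagger(S_k-\wt S_k)$, and of the adjoints of the first two. We treat the three kinds of differences in turn.

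(i) $\phi_k-\wt\phi_k$ vanishes unless $k\in\cB$, in which case it has size $1$. For such $k$, one of $p$ and $p+k$ has length at least $\pi L$, so $r_k$ has size $\nu^{1/2}\leq C\theta^{-1/4}\tau$. The product with $S_k$ has size $\tau/N+\theta^{-1/4}\delta^{1/2}\leq C\theta^{-1/8}\delta$.

(ii) $D_k-\wt D_k$ has size $\tau/N$ if $k\in\cB$, and $(\theta+\theta^{1/2}\delta)/N$ otherwise. It is multiplied by an operator of size $\theta^{1/2}$. The product has size $\theta^{-1/2}\delta+\epsilon\delta$.

(iii) The square of the weight of $r_k-\wt r_k$ is at most $C\sum_{p\in\cB}(1+f_{p+k}+f_{p-k})$. By (\ref{f}) this is $O(\theta)$, since $\cB$ lies on a line. For $|k|\leq\pi L$ it is $O(\theta^{1/2})$. For $|k|>\pi L$, the operator $\wt\phi_k$ has size $1$. In either case, $N^{-1/2}\wt\phi_k^\dagger(r_k-\wt r_k)$ has size $\theta^{3/4}N^{-1/2}\leq\theta^{-1/8}\delta$. The products of $N^{-1/2}(r_k-\wt r_k)$ with $S_k$ or $\wt S_k$ have size $(\theta\delta/N)^{1/2}\leq\theta^{-1/2}\delta$.

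The last claim now follows from (\ref{eps}).
\end{proof}

The symmetric operator $\wt W$ is real in the occupation number basis, so it has a self-adjoint extension on $\wt\cF$. We fix one and define
$$
X_\pm=\big(\wt W\pm2\beta\wt W^2\big)\,\one\big(|\wt W|\leq\theta/8\big)\,.
$$
For $X=X_\pm$ we have
\begin{equation}\label{X}
\|X\|\leq\theta/4\,,\qquad X^2\leq2\wt W^2\,,\qquad|X-\wt W|\leq8\beta\wt W^2\,.
\end{equation}
The next lemma is the central step. Although $X_\pm$ is typically as large as $\theta\epsilon^{1/2}$, its effect on the counting function is that of an energy shift of order $\theta\epsilon$.

\begin{Lemma}\label{lem:avg}
The operators $A+X_\pm$ are regular, and $|\kappa*(\Phi_{A+X_\pm}-\Phi_A)|\leq C\epsilon$.
\end{Lemma}

\begin{proof}
Let $h(y)=Z_\cB^{-1}\Tr e^{-\beta A_\cB}\kappa(y-A_\cB)$. Let $y_0$ be the mean of $A_\cB$ in its Gibbs state, and $\varphi$ the characteristic function of $A_\cB-y_0$. Then $|(\ln\varphi)''|\leq C\sigma_\cB^2$ and $|(\ln\varphi)'|\leq C\sigma_\cB^2|t|$. By Lemma~\ref{lem:char},
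$$
|\varphi^{(l)}(t)|\leq C_m\sigma_\cB^l(1+\sigma_\cB|t|)^{-m}\qquad(l\leq2,\ |t|\leq t_0)\,.
$$
Fourier inversion yields $|h^{(i)}(y)|\leq C\sigma_\cB^{-1-i}(1+(y-y_0)^2/\sigma_\cB^2)^{-1}$ for $i\leq2$. In particular, $\|h^{(i)}\|_{L^1}\leq C\beta^i$.

Let $X=X_\pm$ and $G=\wt A+X$, acting on $\wt\cF$. Fix $E$ and put
$$
F(x)=\int_x^\infty\frac{h(E-y)}{\wt M(y)}\,dy\,.
$$
Because $A+X=G+A_\cB$ is a sum of operators on different tensor factors,
$$
\kappa*\Phi_{A+X}(E)=\Tr F(G)\,,\qquad\kappa*\Phi_A(E)=\Tr F(\wt A)\,.
$$
Integrating $|F^{(i+1)}|$ from $x$ to $\infty$, we find for $i=1,2$
$$
|F^{(i)}(x)|\leq F_i(x):=\int_x^\infty\frac{q_i(y)}{\wt M(y)}\,dy\,,\qquad q_i\geq0\,,\quad\int q_i\leq C\beta^i\,.
$$
For $A+X$, the left side of (\ref{reg}) equals $(\theta Z/\sigma)\Tr|F'(G)|$. Since $\cN(G,y)\leq\cN(\wt A,y+\theta)\leq C\wt M(y)$, this is at most $CZ/\sigma$. Thus $A+X$ is regular.

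Let $\chi_i$ be an orthonormal eigenbasis of $G$, with eigenvalues $x_i$. Let $\psi_l$ be the quasi-particle occupation basis of $\wt A$, with eigenvalues $y_l$. Put $m_{il}=|\langle\chi_i|\psi_l\rangle|^2$ and $X_{ll}=\langle\psi_l|X|\psi_l\rangle$. Then
\begin{multline*}
\Tr F(G)-\Tr F(\wt A)-\sum_lF'(y_l)X_{ll}\\
=\sum_{i,l}m_{il}\big[F(x_i)-F(y_l)-F'(y_l)(x_i-y_l)\big]\,.
\end{multline*}
As $F_2$ is decreasing, the bracket is bounded by $(x_i-y_l)^2(F_2(x_i)+F_2(y_l))$. Moreover, $m_{il}(x_i-y_l)^2=|\langle\chi_i|X|\psi_l\rangle|^2$. Hence
\begin{multline}\label{klein}
|\Tr F(G)-\Tr F(\wt A)|\leq\int\frac{q_1(y)}{\wt M(y)}\sum_{y_l\leq y}|X_{ll}|\,dy\\
+\int\frac{q_2(y)}{\wt M(y)}\Big(\|X\one(\wt A\leq y)\|_2^2+\|X\one(G\leq y)\|_2^2\Big)dy\,.
\end{multline}

By (\ref{X}) and Lemmas~\ref{lem:mom} and~\ref{lem:size}, $\|X\one(\wt A\leq y)\|_2^2\leq C\theta^2\epsilon\wt M(y)$. To obtain the same bound for $P=\one(G\leq y)$, let $\Pi=\one(\wt A\leq y+\theta)$. Then
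$$
\|(1-\Pi)P\|_2^2=\sum_{x_i\leq y,\ y_l>y+\theta}m_{il}\leq\beta^2\|XP\|_2^2\,.
$$
Therefore $\|XP\|_2\leq\|X\Pi\|_2+\beta\|X\|\,\|XP\|_2$, that is, $\|XP\|_2\leq\frac43\|X\Pi\|_2$.

Finally, each $\psi_l$ is an eigenvector of $(-1)^{\wt N}$, so $\langle\psi_l|\wt W_3|\psi_l\rangle=0$. By (\ref{X}),
$$
|X_{ll}|\leq\|(\wt W-\wt W_3)\psi_l\|+8\beta\|\wt W\psi_l\|^2\,.
$$
Schwarz's inequality and Lemmas~\ref{lem:mom} and~\ref{lem:size} give $\sum_{y_l\leq y}|X_{ll}|\leq C\delta\wt M(y)$. The right side of (\ref{klein}) is thus at most $C\epsilon$.
\end{proof}

\section{Proof of Theorem~\ref{thm2}: Lower Bound}

We now compare $H$ with $A+X_\pm$. Fix $E\in\R$, and let
$$
\Pi=\one(A\leq E+\Lambda)\,,\qquad3\theta\leq\Lambda\leq\Lambda_*=s_0^{-1}\theta\ln(1/\epsilon)\,.
$$
Operators of the form $\Pi(\cdots)\Pi$ are regarded as matrices on $\ran\Pi$. Call such a matrix \emph{negligible} if at most $C\epsilon M(E)$ of its eigenvalues exceed $C\delta$ in modulus. By the min-max principle, if $G_1-G_2$ is bounded below by a sum of finitely many negligible matrices, then
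$$
\cN(G_1,E')\leq\cN(G_2,E'+C\delta)+C\epsilon M(E)\qquad\text{for all }E'\,.
$$

We claim that, for a large fixed $m$,
\begin{equation}\label{negl}
\Pi Y\Pi\,,\quad\beta\,\Pi Y^2\Pi\,,\quad\theta\,\Pi(\beta\wt W)^{2m}\Pi\quad\text{are negligible.}
\end{equation}
Indeed, $\|Y\psi\|^m\leq\|Y^m\psi\|$ for normalized $\psi\in\mathcal D$. The number of singular values of $Y\Pi$ above $\delta$ is therefore at most $\delta^{-2m}\|Y^m\Pi\|_2^2\leq C_m\epsilon^{m/5}M(E+\Lambda)$. The trace of the third matrix is at most $C_m\delta\epsilon^{m-1}M(E+\Lambda)$. Since $M(E+\Lambda)\leq\epsilon^{-1/s_0}M(E)$, any $m\geq5(1+1/s_0)$ will do.

The following is a version of the Schur complement formula.

\begin{Lemma}\label{lem:schur}
Let $G=A+R$, with $R=W$ or $R=X_+$. Suppose that the restriction of the quadratic form of $G$ to $\ran(1-\Pi)$ has at most $n$ eigenvalues below $E+2\theta$. Then
$$
\cN(G,E)\leq n+\cN\big(\Pi(A+R-\beta R^2)\Pi,E\big)\,.
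$$
\end{Lemma}

\begin{proof}
Let $\psi_1$ lie in the spectral subspace of $\Pi(A+R-\beta R^2)\Pi$ above $E$. Let $\psi_2$ lie in the spectral subspace of the restricted form for $[E+2\theta,\infty)$. Since $A$ commutes with $\Pi$, the vector $\psi=\psi_1+\psi_2$ satisfies
\begin{align*}
\langle\psi|G-E|\psi\rangle&\geq\langle\psi_1|G-E|\psi_1\rangle-2\|R\psi_1\|\|\psi_2\|+2\theta\|\psi_2\|^2\\
&\geq\langle\psi_1|G-E-\beta R^2|\psi_1\rangle+\theta\|\psi_2\|^2\,.
\end{align*}
This is positive unless $\psi=0$. The codimension of the space of such $\psi$ is at most the right side of the claimed inequality.
\end{proof}

We apply this to $H$, with $\Lambda=\Lambda_*$. On any subspace of $\ran(1-\Pi)$ on which $H\leq E+2\theta$, we have $T\leq E+2\theta$ and $A\geq E+\Lambda$ as quadratic forms. On that subspace
$$
A_{-s_0s}=(1+s_0)T-s_0A\leq E+4\theta-s_0\Lambda\,.
$$
As $A_{-s_0s}$ is regular, we may take $n=CM(E-s_0\Lambda)=C\epsilon M(E)$. Furthermore, on $\mathcal D$,
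\begin{align*}
W-\beta W^2&\geq\wt W-2\beta\wt W^2+Y-2\beta Y^2\\
&\geq X_--C\theta(\beta\wt W)^{2m}+Y-2\beta Y^2\,.
\end{align*}
Compressing an operator to a subspace can only decrease its counting function. With (\ref{negl}) we conclude that
\begin{equation}\label{lower}
\cN(H,E)\leq\cN(A+X_-,E+C\delta)+C\epsilon M(E)\,.
\end{equation}

\section{Proof of Theorem~\ref{thm2}: Upper Bound}

For $G=A+X_+$, Lemma~\ref{lem:schur} applies with $n=0$, because $\|X_+\|\leq\theta/4$ and $\Lambda\geq3\theta$. By the functional calculus,
$$
X_+-\beta X_+^2\geq\wt W\,\one(|\wt W|\leq\theta/8)\geq\wt W-C\theta(\beta\wt W)^{2m}\,.
$$
Using (\ref{negl}) and $H=A+\wt W+Y$, we obtain, for $3\theta\leq\Lambda\leq\Lambda_*$ and all $E'$,
\begin{align}
\cN(A+X_+,E)&\leq\cN\big(\Pi(A+\wt W)\Pi,E+C\delta\big)+C\epsilon M(E)\,,\label{up1}\\
\cN\big(\Pi(A+\wt W)\Pi,E'\big)&\leq\cN(H,E'+C\delta)+C\epsilon M(E)\,.\label{up2}
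\end{align}

We can now prove (\ref{main}). Lemma~\ref{lem:avg} and (\ref{lip}) give $|\Phi_{A+X_\pm}-\Phi_A|\leq C(\epsilon+\beta)$. By (\ref{lower})--(\ref{up2}) and (\ref{lip}), the same bound holds for $|\Phi_H-\Phi_A|$. By (\ref{scales}), $(1-s)\theta/\sigma\leq C\tau/N\leq C\epsilon$. Hence Lemma~\ref{lem:llt}(b) yields
\begin{equation}\label{shift}
\big|\kappa*(\Phi_A-\Phi_{A_1-\omega_*})\big|\leq C\epsilon\,.
\end{equation}
Since $0\leq\omega_*\leq C\theta$, the operator $A_1-\omega_*$ is regular. Together with (\ref{trunc}), this shows that the functions $\Phi_G$ for
$$
G=K_N\,,\quad H\,,\quad A\,,\quad A+X_\pm\,,\quad A_1-\omega_*\,,\quad B_N-\omega_*
$$
differ from each other by at most $C(\epsilon+\beta)$, uniformly in $E$.

Let $\xi=\xi_j$ and $E_*=\xi_j+\cE-\omega_*=\mu_j(B_N-\omega_*)$. The counting function of $B_N-\omega_*$ is at least $j+1$ at $E_*$, and at most $j$ at $E_*-1$. For $C_0\leq y\leq\theta$, Lemma~\ref{lem:llt}(a) therefore gives
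\begin{align*}
\cN(K_N,E_*+y)&\geq j+1+\big(c\beta y-C(\epsilon+\beta)\big)M(E_*)\,,\\
\cN(K_N,E_*-1-y)&\leq j-\big(c\beta y-C(\epsilon+\beta)\big)M(E_*)\,.
\end{align*}
We choose $y$ to be a large constant times $1+\delta$, which is allowed if $\epsilon_0$ is small. Then $\mu_j(K_N)=E_*+O(1+\delta)$. In view of (\ref{gs}) and $\omega_*=\omega+O(1)$, this is (\ref{main}).

It remains to consider $\epsilon>\epsilon_0$. In this case $\theta\leq C(1+\theta^\alpha/N)$. Since $\xi_j\leq C\theta\nu\leq C\theta N$ and $\omega\leq C\theta$, formula (\ref{main}) follows from (\ref{rough}).

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $j\geq1$. If $\nu\leq N/2$, use (\ref{main}) together with $\omega\leq C\theta\nu/N$ and $\theta^\alpha\leq C\theta\nu$. If $\nu>N/2$, use (\ref{rough}) together with $\xi_j^{2/(d+2)}\leq C\theta\leq C\theta\nu/N$ and $\xi_j\leq C\theta\nu$. In both cases the claim follows from $\theta\nu\asymp\Xi(\xi_j)$.
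\end{proof}

\section{Proof of Theorem~\ref{thm2}: Non-Arithmetic Potentials}

Assume that the $e_p$ generate a dense subgroup of $\R$, and that $\tau^2/N\to0$. It suffices to prove convergence along a subsequence of any given subsequence. For bounded $\xi_j$ the claim follows from (\ref{sei}), so let $\theta\to\infty$. Then $\delta\to0$, $s\to1$ and $\epsilon=o(\beta)$. Write $M=M(E_*)$, and consider the increasing functions
$$
y\mapsto\frac{\cN(G,E_*+y)-\cN(A,E_*)}{\beta M}
$$
for $G=A$, $A_1-\omega_*$, $H$ and $A+X_\pm$. They are locally bounded by the previous section. By Helly's theorem we may assume that they converge almost everywhere, to functions $\Psi_A,\Psi_1,\Psi,\Psi_\pm$ of at most linear growth.

The functions $\theta(\Phi_G-\Phi_A)$ are uniformly bounded. Lemma~\ref{lem:avg}, (\ref{shift}) and dominated convergence thus give
$$
\kappa*\Psi_\pm=\kappa*\Psi_A=\kappa*\Psi_1\,.
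$$
By (\ref{lower})--(\ref{up2}) we have $\Psi_+\leq\Psi\leq\Psi_-$. Since $\kappa\geq0$, these three functions agree almost everywhere.

Fix $p\neq0$. In the rest of this section constants may depend on $p$. Let $e=e_p(s)$ and $n=c_p^\dagger c_p$, and let $A^\circ$ be the restriction of $A$ to $\{n=0\}$. Then
$$
\cN(A,E+e)=\cN(A,E)+\cN(A^\circ,E+e)\,.
$$
Since $\Tr e^{-\beta A^\circ}\leq C\beta Z$, the operator $A^\circ$ has at most $C\beta^2M(E)$ eigenvalues in $[E-1,E]$. Consequently $\cN(A^\circ,E_*+y)/(\beta M)$ converges to a constant $m_p$, uniformly for $|y|\leq2\theta^{2/3}$, and
$$
\Psi_A(y+e_p)=\Psi_A(y)+m_p\,.
$$
The measure $d\Psi_A$ has a dense group of periods, so $\Psi_A$ is affine. The same argument applies to $\Psi_1$. Thus $\Psi_1=\Psi_A$, and this function has positive slope by Lemma~\ref{lem:llt}(a).

We shall show that
\begin{equation}\label{per}
\Psi(y+e_p)\geq\Psi(y)+m_p\qquad\text{for almost every }y\,.
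\end{equation}
Given this, $\Psi-\Psi_A$ does not decrease under translation by $e_p$, and its convolution with $\kappa$ vanishes. It is therefore $e_p$-periodic for every $p$, hence constant, hence zero. So $\Psi=\Psi_1$ is affine and strictly increasing. By (\ref{trunc}), $\Psi$ and $\Psi_1$ are also the limits for $K_N$ and $B_N-\omega_*$. It follows that $\mu_j(K_N)-\mu_j(B_N-\omega_*)\to0$. By (\ref{gs}) and $\omega_*-\omega\to0$, this is the assertion.

To prove (\ref{per}) we add one quasi-particle, using the isometry $U=c_p^\dagger(n+1)^{-1/2}$. It satisfies $AU=U(A+e)$. Let $E=E_*+y$ and $\Pi=\one(A\leq E+3\theta)$, and fix $\zeta>0$. We first show that
\begin{equation}\label{comm}
[\wt W,U]\Pi\ \text{ has only $o(\beta M)$ singular values above }\zeta\,.
\end{equation}

Write $\wt W$ as a finite sum $\sum_{i,l}(c_p^\dagger)^ic_p^lW_{il}$, where the $W_{il}$ commute with $c_p$ and $c_p^\dagger$. The size $(\theta\delta)^{1/2}$ of $\wt W$ was computed by counting $\theta^{1/2}$ for each linear factor and $\tau\geq\theta$ for each quadratic one. A commutator with $c_p$ or $c_p^\dagger$ turns a linear factor into a bounded number, and a quadratic factor into a linear one. It thus lowers the size by a factor $\theta^{1/2}$. By taking iterated commutators and using downward induction on $i+l$, we see that $W_{il}$ has size $\delta^{1/2}\theta^{(1-i-l)/2}$.

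In the eigenbasis of $n$ one checks that $[(c_p^\dagger)^ic_p^l,U]=b\,(n+1)^{(i+l)/2-1}$, with a bounded operator $b$. If $i+l\geq2$, this is a bounded operator times $(c_p^\dagger)^{i+l-2}$. By Lemma~\ref{lem:mom}, the corresponding term in $[\wt W,U]\Pi$ has squared Hilbert--Schmidt norm at most $C\beta\delta M=o(\beta M)$.

If $i+l=1$, then $J=W_{il}$ has size $\delta^{1/2}$. The sum of the fourth powers of the singular values of $(n+1)^{-1/2}J\Pi$ is at most
\begin{align*}
\|(n+1)^{-1}J^\dagger J\,\Pi\|_2^2&\leq C\|J^\dagger J\,\one(A^\circ\leq E+3\theta)\|_2^2\\
&\leq C\beta\|J^\dagger J\,\one(A\leq E+3\theta+e\theta)\|_2^2\leq C\beta\delta^2M\,.
\end{align*}
In the second step we averaged over the values $0\leq n\leq\theta$. This proves (\ref{comm}).

Now let $G=A+\wt W$, and consider vectors $\psi=U\psi_1+\psi_0$ with
$$
\psi_1\in\ran\one(\Pi G\Pi\leq E)\,,\qquad\psi_0\in\ran\one(A^\circ\leq E-\theta^{2/3})\,.
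$$
We pass to subspaces on which $\|[\wt W,U]\psi_1\|\leq\zeta\|\psi_1\|$ and $\|\wt W\psi_0\|\leq\theta^{2/3}\|\psi_0\|$. This costs $o(\beta M)$ dimensions, by (\ref{comm}) and because $\theta^{-16/3}\|\wt W^4\Pi\|_2^2\leq C\theta^{-4/3}M$. Since $GU=U(G+e)+[\wt W,U]$ and $U^\dagger\psi_0=0$,
$$
\langle\psi|G-E-e|\psi\rangle\leq\zeta\|\psi_1\|^2+2\zeta\|\psi_0\|\|\psi_1\|\leq2\zeta\|\psi\|^2\,.
$$
All these $\psi$ lie in $\ran\one(A\leq E+4\theta)$. Applying (\ref{up2}) with $\Lambda=4\theta$, and then (\ref{up1}), we arrive at
$$
\cN(H,E+e+2\zeta+C\delta)\geq\cN(A+X_+,E-C\delta)+\cN(A^\circ,E-\theta^{2/3})-o(\beta M)\,.
$$
As $\Psi_+=\Psi$ and $\zeta$ is arbitrary, (\ref{per}) follows. The proof of Theorem~\ref{thm2} is complete.

\section{Proof of Theorem~\ref{thm3}}

Let $q=2\pi(1,0,\dots,0)$ and $\gamma=|q|^2$. In both examples, $\hv(k)=0$ for $k\neq0,\pm q$.

\smallskip
(a) Here $\hv(q)=3\gamma/2$, so $e_q=2\gamma$ and $e_{2q}=4\gamma=2e_q$. All $\xi_j$ lie in $\gamma\Z$. We exploit the resonant decay of one quasi-particle into two, the process considered by Beliaev \cite{Bel}.

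Write $H=A_1+W$, with $W$ given by (\ref{W}) for $s=1$. Then $|g|\leq C\min\{1,(N^>+1)/N\}$. Let $W_3$ consist of the terms $\phi_k^\dagger r_k$ and their adjoints. We have
$$
\|W_3\psi\|\leq CN^{-1/2}\|(N^>+1)^{3/2}\psi\|\,,\qquad\|(W-W_3)\psi\|\leq CN^{-1}\|(N^>+1)^2\psi\|\,.
$$

Let $m=\lfloor c_1\min\{\xi,N^{1/3}\}\rfloor$ with $c_1$ small, and $w=m^{3/2}N^{-1/2}$. Choose $p\neq0,\pm q,\pm2q$ with $\xi/2\leq|p|^2\leq\xi$. Let $\psi$ and $\psi'$ be the normalized eigenvectors of $A_1$ whose only non-zero quasi-particle numbers $(n_q,n_{2q},n_p)$ are $(m+2,m,1)$ and $(m,m+1,1)$. They have the same eigenvalue $a\in\cE+\gamma\Z$, with $\xi/2\leq a\leq2\xi$. The coefficient of $c_{2q}^\dagger c_q^2$ in $W_3$ is $\hv(q)u_q(u_q-w_q)/\sqrt{N-1}>0$. Hence
$$
|\langle\psi'|H-a|\psi\rangle|\geq cw-Cw^2\,,\qquad\|(H-a)\psi\|+\|(H-a)\psi'\|\leq Cw\,.
$$

Let $P=\one(|H-a|\leq\gamma/2)$. The second bound implies $|\langle\psi'|(H-a)(1-P)|\psi\rangle|\leq Cw^2$. For small $c_1$ we thus have $\|(H-a)P\|\geq cw$. In other words, $H$ has an eigenvalue $\mu$ with $cw\leq|\mu-a|\leq\gamma/2$. Since $H^>\geq\gamma N$ and $\xi\leq N$, we have $\mu=\mu_j(K_N)$ for some $j$.

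By (\ref{gs}), the distance of $\lambda_j$ from $\gamma\Z$ is at least $cw-CN^{-1/2}$. This is at least $cw/2$ once $\xi$, and hence $m$, is large. Finally, $\xi_j\asymp\xi$ by (\ref{rough}).

\smallskip
(b) Define $\theta$ and $\nu$ by (\ref{deftheta}), and use the notation of Section~\ref{sec:bath}. Then $N^{1/2}\ll\theta\ll N$, $s\to1$ and $\delta\asymp\theta^2/N$. Let $\langle\,\cdot\,\rangle$ denote the Gibbs state of $A$. By the Peierls--Bogoliubov inequality,
\begin{equation}\label{pb}
\Tr e^{-\beta H}\geq Z_s(\beta)e^{-\beta\langle W\rangle}=Z_1(\beta)e^{\beta(\omega_*-\langle W\rangle)}\,.
\end{equation}
Since $\nu/\theta\to\sum_{p\neq0}p^{-2}=1/12$,
$$
\omega_*=\frac{\theta^2}N\,\hv(q)\left(\frac1{6q^2}+O(\varrho)+o(1)\right).
$$

The cubic terms of $W$ have zero expectation. By Lemma~\ref{lem:mom} and the expansion of $g$ in the proof of Lemma~\ref{lem:size},
$$
\langle W\rangle=\frac{\hv(q)}N\Big(\langle r_q^\dagger r_q\rangle-\big\langle(N^>-\nu)\phi_q^\dagger\phi_q\big\rangle\Big)+o(\theta^2/N)\,.
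$$
By Wick's rule, the expression in parentheses equals
$$
\theta^2\bigg(\sum_{p\neq0,-q}\frac1{p^2(p+q)^2}-\frac2{q^4}+O(\varrho)+o(1)\bigg)\,.
$$
The sum is at most $1/(12q^2)$, because $|p+q|\geq q$. For small $\varrho$ we conclude that $\omega_*-\langle W\rangle\geq c\theta^2/N$.

The contribution of $H^>$ to the left side of (\ref{pb}) is at most $C\theta^2N^{-2}Z$, by Chebyshev's inequality for $N^>$ in the Gibbs state of $T$. If $\xi_j\notin[\xi/2,2\xi]$, then $|t_j-\xi|\geq\xi/3$ by Lemma~\ref{lem:rough}. Since $\mu_j(K_N)\geq t_j$, a fourth moment bound for $T-\xi$ shows that these $j$ contribute at most $C\sigma^4\xi^{-4}Z\leq C\beta Z$. Both contributions are $o(Z\theta/N)$. Hence (\ref{pb}) and (\ref{gs}) imply
$$
\sum_{\xi/2\leq\xi_j\leq2\xi}e^{-\beta\lambda_j}\geq\left(1+\frac{c\theta}N\right)\sum_{j\geq0}e^{-\beta\xi_j}\,.
$$
Some $j$ in the sum on the left must therefore satisfy $\xi_j-\lambda_j\geq c\theta^2/N$. As $\theta^2\asymp\xi^{4/3}$, this proves (b).

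\begin{thebibliography}{19}

\bibitem{Bel} S.T. Beliaev, {\it Energy spectrum of a non-ideal Bose gas}, Sov. Phys. JETP {\bf 7}, 299--307 (1958).

\bibitem{BBCS} C. Boccato, C. Brennecke, S. Cenatiempo, B. Schlein, {\it Bogoliubov theory in the Gross--Pitaevskii limit}, Acta Math. {\bf 222}, 219--335 (2019).

\bibitem{bogol} N.N. Bogoliubov, {\it On the theory of superfluidity}, J. Phys. (U.S.S.R.) {\bf 11}, 23--32 (1947).

\bibitem{BPS} L. Bo{\ss}mann, S. Petrat, R. Seiringer, {\it Asymptotic expansion of low-energy excitations for weakly interacting bosons}, Forum Math. Sigma {\bf 9}, e28 (2021).

\bibitem{DN} J. Derezi\'nski, M. Napi\'orkowski, {\it Excitation spectrum of interacting bosons in the mean-field infinite-volume limit}, Ann. Henri Poincar\'e {\bf 15}, 2409--2439 (2014).

\bibitem{DNN} A. Deuchert, P.T. Nam, M. Napi\'orkowski, {\it The Gibbs state of the mean-field Bose gas}, arXiv:2501.19396.

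\bibitem{Fel} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley (1971), Chapters XV and XVI.

\bibitem{GS} P. Grech, R. Seiringer, {\it The excitation spectrum for weakly interacting bosons in a trap}, Commun. Math. Phys. {\bf 322}, 559--591 (2013).

\bibitem{LY} T.D. Lee, C.N. Yang, {\it Low-temperature behavior of a dilute Bose system of hard spheres. I. Equilibrium properties}, Phys. Rev. {\bf 112}, 1419--1429 (1958).

\bibitem{LNSS} M. Lewin, P.T. Nam, S. Serfaty, J.P. Solovej, {\it Bogoliubov spectrum of interacting Bose gases}, Comm. Pure Appl. Math. {\bf 68}, 413--471 (2015).

\bibitem{NS} P.T. Nam, R. Seiringer, {\it Collective excitations of Bose gases in the mean-field regime}, Arch. Ration. Mech. Anal. {\bf 215}, 381--417 (2015).

\bibitem{Sei} R. Seiringer, {\it The excitation spectrum for weakly interacting bosons}, Commun. Math. Phys. {\bf 306}, 565--578 (2011).

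\end{thebibliography}
\end{document}
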